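\documentclass[journal,draftcls,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Pro}{\mathsf{P}}
\newcommand{\Qro}{\mathsf{Q}}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\Tad}{T_{\rm ad}}
\newcommand{\Tfix}{T_{\rm fix}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\begin{document}

\title{Multichannel Sequential Detection Under Sampling Constraints: Adaptivity Gains at Most a Squared Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A signal may be present in an unknown subset of $K$ channels, of which only $c$ can be observed at a time. We ask how much faster it can be detected when the channels and the stopping time are chosen from the data. The observations need not be i.i.d., and the signal may be arbitrarily weak. The subset belongs to a symmetric, locally generated class, for example all relabelings of an arbitrary graph, hypergraph of bounded rank, or array of bounded dimension. We prove that, at fixed error probabilities, every adaptive sequential test can be replaced by a non-adaptive scan test of fixed length that takes longer by at most a squared logarithmic factor. This factor is sharp: we construct a class for which the gain is at least of order $(\log K/\log\log K)^2$. The proof also shows that truncated second moment bounds for fixed designs imply lower bounds for all adaptive tests. As an application, we find the optimal detection time, up to logarithmic factors, for every pattern in a two-dimensional array and every sampling budget.
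\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{D}{etection} systems often have many more channels than they can watch. A radar dwells on a fraction of its resolution cells, a network monitor inspects a fraction of the links, and a laboratory assays a fraction of the gene pairs. The signal is typically weak in each channel and occupies a structured set of channels whose location is unknown. The designer must decide whether to steer the sensors by the data or to follow a schedule fixed in advance.

For a fixed number of channels and vanishing error probabilities, the theory is well developed. Fellouris and Tartakovsky \cite{FT}, extending \cite{TLY}, proved that generalized and mixture likelihood ratio tests are first-order optimal for any class of affected subsets and very general non-i.i.d.\ data, when all channels are observed. Sampling constraints have been treated in the same regime by the methods of Chernoff \cite{Chernoff}; see \cite{CZ,TF}. In that regime the sample size is dominated by the time needed to confirm a decision. With many channels and moderate error probabilities, it is dominated by the time needed to find the signal, which depends on the combinatorial structure of the class \cite{ABDL,BI}.

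Much less is known about adaptive sampling in this second regime. It gains a logarithmic factor for unstructured sparse signals \cite{HCN}, and it can gain much more in the \emph{recovery} of structured ones \cite{TC}. For detection, the general adaptive lower bounds compare noise with a single known signal \cite{Castro,AC}, or show that no affected channel is sampled at all \cite{RS}. Such bounds are nearly sharp when the whole budget may be concentrated on a few channels. When many channels are observed in parallel and the signal is weak, they miss the answer by powers of $K$. Finer bounds for planted subgraphs have been obtained for non-adaptive queries \cite{HMP}; see \cite{H26} for general subgraphs. To our knowledge, no polylogarithmic comparison of adaptive and non-adaptive detection has been available for structured classes in this setting.

We give such a comparison. Let $\Tad$ be the optimal expected duration of an adaptive sequential test and $\Tfix$ the optimal length of a non-adaptive one. For symmetric, locally generated classes and regular channels, as defined in Section~\ref{sec:form}, we prove that
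\begin{equation}\label{headline}
\Tad\le \Tfix\le C\,(\log K)^2\,\Tad
\end{equation}
whenever the other size parameters, including the inverse signal-to-noise ratio, are polynomial in $K$. The constant does not depend on the shape or size of the affected set, on the sampling budget, or on the signal strength. We also show that $(\log K)^2$ cannot be reduced by more than a factor of order $(\log\log K)^2$. Finally, we obtain an explicit formula for $\Tad$, up to logarithmic factors, for an arbitrary pattern in a two-dimensional array.

The non-adaptive schedule is obtained by running the adaptive test on simulated noise and repeating the observations it asks for. Following a random path of an adaptive policy is a familiar device in stochastic probing \cite{GNS}, where the analysis rests on submodularity or a related property of the objective. Our analysis has two steps. First, we freeze each candidate signal as soon as a linear statistic begins to see it, and we prove that the posterior of the frozen signals remains \emph{spread} in the sense of \cite{FKNP}, whatever the sampling rule. This step uses the replica formula for moments of a partition function, known from spin glasses, and may be viewed as a sequential form of Ingster's truncation method (cf.\ \cite{BI}). Second, we pass from the spread posterior to an independent draw from the prior. For this we adapt to random permutations the minimum fragment argument with which Park and Pham \cite{PP} proved Talagrand's selector process conjecture, in the form given by Bednorz, Martynek and Meller \cite{BMM}; see also \cite{Pham}.

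Section~\ref{sec:form} describes the model. Section~\ref{sec:lower} derives a necessary condition for adaptive detection. Section~\ref{sec:scan} introduces the scan test and proves \eqref{headline}, and Section~\ref{sec:sharp} shows that this bound is sharp. Section~\ref{sec:example} treats two-dimensional arrays, and Section~\ref{sec:concl} concludes. Two longer proofs are in the Appendix.

\section{Problem Formulation}\label{sec:form}

There are $K\ge2$ channels, and a signal is present in a subset $\cA\subset\{1,\dots,K\}$. We test $\cA=\varnothing$ against $\cA\in\cP$, where $\cP$ is a given class of nonempty subsets. The corresponding distributions are $\Pro_0$ and $\Pro^{\cA}$.

At each time, a test selects at most $c\le K$ distinct channels on the basis of the past and takes one observation from each. It stops at a time $\tau\ge1$ with a decision $d\in\{0,1\}$. Randomization is allowed. We list the observations one by one and write $k_s$ for the channel of the $s$th. Given everything that precedes it, this observation has distribution $F_{1,s}$ if $k_s\in\cA$ and $F_{0,s}$ otherwise. These conditional distributions are known and may depend on the channel, the time and the observed past. We assume that there are numbers $v_k>0$ and $\kappa\ge1$ such that, for every $s$ and every past, with $k=k_s$:
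\begin{itemize}
\item[(C1)] There is a Markov kernel, measurable in the past, that maps $\cN(0,1)$ to $F_{0,s}$ and $\cN(\sqrt{v_k},1)$ to $F_{1,s}$.
\item[(C2)] $\sup_B\,[F_{1,s}(B)-F_{0,s}(B)]\ge\sqrt{v_k/\kappa}$.
\end{itemize}
Thus $v_k$ is the signal-to-noise ratio of channel $k$, up to the factor $\kappa$. Condition (C2) implies $v_k\le\kappa$.

\begin{remark}
Independent $\cN(\sqrt{v_k}\,\ind{k\in\cA},1)$ observations with $v_k\le1$ satisfy both conditions with $\kappa=9$. We call these \emph{Gaussian channels}. Mean shifts in Gaussian state-space models are covered, with bounded $\kappa$, when the standardized shift of the innovations stays of order $\sqrt{v_k}\le1$.

Any model with $|\log (dF_{1,s}/dF_{0,s})|\le\varepsilon\le1$ satisfies (C1) with $v_k$ of order $\varepsilon^2$ (cf.\ \cite{DRS}). Indeed, let $p=e^\varepsilon/(1+e^\varepsilon)$. Then $G_i=(pF_{i,s}-(1-p)F_{1-i,s})/(2p-1)$ is a probability measure and $F_{i,s}=pG_i+(1-p)G_{1-i}$. The required coin is obtained by thresholding the Gaussian variable at $\sqrt{v_k}/2$.
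\end{remark}

Let $\mathcal C_{\alpha,\beta}(\cP)$ be the class of tests with $\Pro_0(d=1)\le\alpha$ and $\max_{\cA\in\cP}\Pro^{\cA}(d=0)\le\beta$, and set
\[
\Tad=\inf_{\mathcal C_{\alpha,\beta}(\cP)}\ \min\Big\{\Exp_0[\tau],\ \max_{\cA\in\cP}\Exp^{\cA}[\tau]\Big\}.
\]
Let $\Tfix$ be the least $T$ for which $\mathcal C_{\alpha,\beta}(\cP)$ contains a test with $\tau=T$ whose sampling schedule, possibly random, is independent of the data. The optimal values of both $\Exp_0[\tau]$ and $\max_{\cA}\Exp^{\cA}[\tau]$ lie between $\Tad$ and $\Tfix$.

We now describe the classes to be considered. Partition $\{1,\dots,N\}$, $N\ge2$, into blocks. Let $\cX$ be the group of permutations that preserve each block, and let $\pi$ be the uniform distribution on $\cX$. We identify $x\in\cX$ with the set of pairs $\{(u,x(u)):1\le u\le N\}$. A \emph{pattern} is a subset of some $x\in\cX$. For a measure $\mu$ on $\cX$ and a pattern $\sigma$, we write $\mu[\sigma]=\mu\{x:x\supset\sigma\}$.

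\begin{definition}
Let $j\ge1$. A map $x\mapsto\cA(x)$ from $\cX$ to sets of channels is \emph{$j$-local} if, whenever $k\in\cA(x)$, there is a pattern $\lambda\subset x$ with $|\lambda|\le j$ such that $k\in\cA(x')$ for all $x'\supset\lambda$. The class $\cP$ is \emph{$(j,N)$-local} if, for some such map, $\cA(x)$ is uniform on $\cP$ when $x\sim\pi$. It is \emph{symmetric} if some group of permutations of the channels preserves the numbers $v_k$ and acts transitively on $\cP$.
\end{definition}

When the $v_k$ are equal, the following classes are symmetric and local:
\begin{itemize}
\item all subsets of a given size ($j=1$, $N=K$);
\item all cyclic translates of an arbitrary extended target ($j=1$, $N=K$);
\item all images of an arbitrary subset of a $j$-dimensional array under permutations of the axes' indices ($N$ is the sum of the side lengths);
\item all copies of an arbitrary $j$-uniform hypergraph on $N$ vertices, the channels being the $j$-element sets. For $j=2$ this includes cliques, perfect matchings and Hamiltonian cycles.
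\end{itemize}
A union of any number of targets, placed independently and uniformly, is given by a $1$-local map, although it need not be uniform on a symmetric class.

\section{A Necessary Condition for Adaptive Detection}\label{sec:lower}

The results of this section hold for any sampling rule and do not use symmetry. The \emph{allocation} of a test is the vector $w$, where $w_k$ is the number of observations taken from channel $k$.

\begin{definition}
A \emph{scan family} for $w$ is a finite collection of vectors $y_l\in[0,\infty)^K$ and penalties $r_l\ge1$ such that
\[
\sum_k w_k\,y_l(k)^2\le1\quad\text{for all }l,\qquad \sum_l e^{-r_l}\le1 .
\]
The \emph{strength} of a subset $\cA$ with respect to this family is
\[
S(\cA)=\max_l\ \frac1{\sqrt{r_l}}\sum_{k\in\cA}w_k\sqrt{v_k}\,y_l(k).
\]
\end{definition}

Consider a test that takes at most $n$ observations and satisfies
\begin{equation}\label{errors}
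\Pro_0(d=1)\le\tfrac14,\qquad \sum_x\pi(x)\,\Pro^{\cA(x)}(d=0)\le\tfrac14 .
\end{equation}
We set
\[
q=\lceil40\log(\kappa Nn)\rceil,\qquad \gamma_j=2^{-8}(24000j^2)^{-j}.
\]

\begin{theorem}\label{th:lower}
Suppose that (C1) holds with $v_k\le\kappa$, that $\cA(\cdot)$ is $j$-local, and that a test with at most $n$ observations satisfies \eqref{errors}. Then there is an allocation $w$, produced by this test on some path of pure noise, and a scan family for $w$ such that
\[
\pi\{x: S(\cA(x))\ge\gamma_j/q\}\ge\gamma_j .
\]
\end{theorem}

The point is that $w$ and the scan family are deterministic, while $x$ is a fresh draw from the prior. The proof rests on two lemmas. We call a measure $\mu$ on $\cX$ \emph{spread} if
\[
\mu(\cX)\ge\tfrac18\quad\text{and}\quad \mu[\sigma]\le2^{|\sigma|+1}\pi[\sigma]\ \text{ for every pattern }\sigma .
\]
The first lemma does not use locality.

\begin{lemma}\label{lem:spread}
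Under the assumptions of Theorem~\ref{th:lower}, there is an allocation $w$ produced on a path of pure noise, a scan family for $w$, and a spread measure $\mu$ such that $S(\cA(x))\ge1/(9q)$ whenever $\mu(x)>0$.
\end{lemma}

\begin{IEEEproof}
\emph{Step 1: Gaussian representation.} Let $J=\lceil12q\kappa\rceil$. By (C1), an observation from channel $k$ can be generated from the normalized sum of $J$ independent $\cN(\sqrt{v_k/J}\,\ind{k\in\cA},1)$ variables. We may therefore regard the test as a function of auxiliary randomness, revealed at time $0$, and of variables $Y_1,\dots,Y_{n'}$, $n'=nJ$, where
\[
Y_s=\sqrt{u_s}\,\ind{k_s\in\cA}+\zeta_s,\qquad u_s=v_{k_s}/J\le\frac1{12q}.
\]
In this proof $s$ and $t$ index these variables. The channel $k_s$ is predictable, and the $\zeta_s$ are independent standard normal. After the test stops we put $u_s=0$. The choice of $q$ gives
\begin{equation}\label{qlarge}
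q\ge28,\qquad e^{q/4}\ge2N^2,\qquad n'\le e^{q/2}.
\end{equation}

\emph{Step 2: Freezing.} For a pattern $\sigma$, let
\[
r(\sigma)=|\sigma|+1,\qquad b_\sigma=2^{r(\sigma)}\pi[\sigma],\qquad h_\sigma=\frac{r(\sigma)}{12q}.
\]
We define, recursively in time and for all $x$ simultaneously,
\begin{align*}
a_s(x)&=\sqrt{u_s}\,\ind{k_s\in\cA(x),\ \nu(x)\ge s}, &
\langle x,x'\rangle_t&=\sum_{s\le t}a_s(x)a_s(x'),\\
\mu_t(x)&=\pi(x)\exp\sum_{s\le t}\big[a_s(x)Y_s-\tfrac12a_s(x)^2\big], &
O_t(\sigma,x)&=\sum_{x'\supset\sigma}\mu_t(x')\langle x,x'\rangle_t ,
\end{align*}
where the freezing time is
\[
\nu(x)=\inf\{t\le n': O_t(\sigma,x)\ge h_\sigma b_\sigma\ \text{for some pattern }\sigma\},\qquad \inf\varnothing=\infty .
\]
Each $a_s(x)$ is predictable. We also set
\[
V_t(\sigma)=\sum_{x,x'\supset\sigma}\mu_t(x)\mu_t(x')\langle x,x'\rangle_t
=\sum_{s\le t}\Big(\sum_{x\supset\sigma}\mu_t(x)a_s(x)\Big)^2 .
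\]

\emph{Step 3: A martingale with $q$ replicas.} Let
\[
\Psi_t(\sigma)=\pi[\sigma]^{-q}\sum_{x_1,\dots,x_q\supset\sigma}\ \prod_{i=1}^q\mu_t(x_i)\,
\exp\Big\{-\sum_{i<i'}\langle x_i,x_{i'}\rangle_t\Big\}.
\]
This is an average of the likelihood ratios for the predictable drifts $\sum_i a_s(x_i)$. Hence it is a nonnegative $\Pro_0$-martingale that starts at $1$. Jensen's inequality, with $x_1,\dots,x_q$ drawn independently from $\mu_t$ conditioned on $\{x\supset\sigma\}$, gives
\begin{equation}\label{jensen}
\log\frac{\mu_t[\sigma]}{\pi[\sigma]}\le\frac1q\log\Psi_t(\sigma)+\frac q2\,\frac{V_t(\sigma)}{\mu_t[\sigma]^2}.
\end{equation}
Let $\Omega_t$ be the event that, for all $s\le t$ and all $\sigma$,
\begin{equation}\label{good}
\exp\{\sqrt{u_s}\,Y_s-u_s/2\}\le2\quad\text{and}\quad\Psi_s(\sigma)\le e^{q\,r(\sigma)/4}.
\end{equation}
The first inequality implies $\mu_s\le2\mu_{s-1}$.

\emph{Step 4: The posterior stays spread.} We claim that on $\Omega_t$, for every $\sigma$,
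\begin{equation}\label{claim}
\mu_t[\sigma]\le b_\sigma\quad\text{and}\quad V_t(\sigma)\le6h_\sigma b_\sigma^2 .
\end{equation}
This is clear for $t=0$. Suppose it holds before time $t\ge1$, and put $B=\max\{b_\sigma,\mu_t[\sigma]\}$. Fix $x$ and let $s=\nu(x)\wedge t$. Then $O_{s-1}(\sigma,x)<h_\sigma b_\sigma$ and $u_s\le h_\sigma$, so
\[
O_s(\sigma,x)\le2\,O_{s-1}(\sigma,x)+u_s\,\mu_s[\sigma]\le3h_\sigma B .
\]
If $\nu(x')\wedge t\le s$, then $\mu_t(x')=\mu_s(x')$ and $\langle x,x'\rangle_t=\langle x,x'\rangle_s$. We order each pair $x,x'$ by its freezing times. Since all terms are nonnegative,
\begin{equation}\label{energy}
V_t(\sigma)\le2\sum_{x\supset\sigma}\mu_t(x)\,O_{\nu(x)\wedge t}(\sigma,x)\le6h_\sigma B\,\mu_t[\sigma].
\end{equation}
If $\mu_t[\sigma]>b_\sigma$, then $B=\mu_t[\sigma]$, and \eqref{jensen}, \eqref{good} and \eqref{energy} yield
\[
r(\sigma)\log2<\frac{r(\sigma)}4+3qh_\sigma=\frac{r(\sigma)}2,
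\]
which is false. Hence $B=b_\sigma$, and \eqref{claim} follows from \eqref{energy}.

\emph{Step 5: A constant mass is frozen.} Let $\overline\Pro$ be the law under which $x\sim\pi$ and $Y_s=a_s(x)+\zeta_s$. Up to time $t$, its density with respect to counting measure times $\Pro_0$ is $\mu_t(x)$.

Under $\overline\Pro$, the first inequality in \eqref{good} can fail at time $s$ only if $\zeta_s>0.6\sqrt{12q}$. This has probability at most $e^{-2q}$. There are at most $N^{2(r-1)}$ patterns with $r(\sigma)=r$. By Ville's inequality and \eqref{qlarge}, the second inequality in \eqref{good} therefore fails with $\Pro_0$-probability at most $2e^{-q/4}$. If \eqref{good} first fails at time $t$ while its first inequality still holds, then $\mu_t(\cX)\le2\mu_{t-1}(\cX)\le4$ by \eqref{claim}. Consequently,
\[
\overline\Pro(\Omega_{n'}^c)\le n'e^{-2q}+8e^{-q/4}\le\tfrac18 .
\]
On $\{\nu(x)=\infty\}$, the density $\mu_{n'}(x)$ is that of the true alternative. By \eqref{errors}, $\overline\Pro(d=0,\ \nu(x)=\infty)\le1/4$. By \eqref{claim} with $\sigma=\varnothing$, we have $\overline\Pro(\{d=1\}\cap\Omega_{n'})\le2\Pro_0(d=1)\le1/2$. Thus
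\[
\Exp_0\big[\mu_{n'}\{x:\nu(x)<\infty\};\,\Omega_{n'}\big]\ge1-\tfrac18-\tfrac14-\tfrac12=\tfrac18 .
\]
So, with positive $\Pro_0$-probability, $\Omega_{n'}$ occurs and the frozen mass is at least $1/8$. Fix such a path. Let $w$ be its allocation, and let $\mu$ be the restriction of $\mu_{n'}$ to $\{x:\nu(x)<\infty\}$. By \eqref{claim}, $\mu$ is spread.

\emph{Step 6: The scan family.} For $l=(\sigma,t)$ with $1\le t\le n'$, put $r_l=q\,r(\sigma)$ and
\[
z_s=\frac{\sum_{x\supset\sigma}\mu_t(x)a_s(x)}{b_\sigma\sqrt{6h_\sigma}}\quad(s\le t),\qquad
y_l(k)=\frac1{w_k\sqrt J}\sum_{s\le t:\,k_s=k}z_s ,
\]
with $y_l(k)=0$ if $w_k=0$. The last sum has at most $w_kJ$ nonzero terms. By the Cauchy--Schwarz inequality and \eqref{claim}, $\sum_kw_ky_l(k)^2\le\sum_sz_s^2\le1$. By \eqref{qlarge}, $\sum_le^{-r_l}\le2n'e^{-q}\le1$. Finally, if $x$ is frozen at time $t$ by the pattern $\sigma$, then
\[
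\sum_{k\in\cA(x)}w_k\sqrt{v_k}\,y_l(k)=\sum_{s\le t}a_s(x)z_s
=\frac{O_t(\sigma,x)}{b_\sigma\sqrt{6h_\sigma}}\ge\sqrt{\frac{h_\sigma}6}=\frac{\sqrt{r_l}}{q\sqrt{72}} .
\]
Hence $S(\cA(x))\ge1/(9q)$.
\end{IEEEproof}

The second lemma is a selector theorem for random permutations. It is proved in the Appendix.

\begin{lemma}\label{lem:selector}
Let $\mu$ be spread. For each $x$ with $\mu(x)>0$, let $\omega_x$ be a probability distribution on the patterns $\lambda\subset x$ with $|\lambda|\le j$. Then
\[
\pi\Big\{x':\ \max_{x:\,\mu(x)>0}\ \sum_{\lambda\subset x'}\omega_x(\lambda)\ge64\gamma_j\Big\}\ge\gamma_j .
\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{th:lower}]
Take $w$, the scan family and $\mu$ from Lemma~\ref{lem:spread}. For $x$ with $\mu(x)>0$, let $l$ attain the maximum in $S(\cA(x))$. Choose $k\in\cA(x)$ with probability proportional to $w_k\sqrt{v_k}\,y_l(k)$, and let $\omega_x$ be the law of a pattern $\lambda\subset x$, $|\lambda|\le j$, that forces $k$ to be affected. Since $y_l\ge0$, every $x'$ satisfies
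\[
S(\cA(x'))\ge S(\cA(x))\sum_{\lambda\subset x'}\omega_x(\lambda).
\]
By Lemma~\ref{lem:selector}, $S(\cA(x'))\ge64\gamma_j/(9q)\ge\gamma_j/q$ with $\pi$-probability at least $\gamma_j$.
\end{IEEEproof}

\section{The Non-adaptive Scan Test}\label{sec:scan}

\subsection{Definition and Error Control}

Fix an allocation $w$, a scan family, an integer $R\ge1$ and a level $\alpha$. Take $Rw_k$ observations from each channel $k$, in a predetermined order. For the $s$th observation $X_s$, let $B_s$ be the set on which the density of $F_{1,s}$ exceeds that of $F_{0,s}$, and put
\[
\xi_s=\ind{X_s\in B_s}-F_{0,s}(B_s),\qquad U_l=\frac1{\sqrt R}\sum_sy_l(k_s)\,\xi_s .
\]
The \emph{scan test} decides $d=1$ if $U_l\ge\sqrt{r_l+|\log\alpha|}$ for some $l$.

\begin{lemma}\label{lem:scan}
Under (C2), the scan test has $\Pro_0(d=1)\le\alpha$. Moreover, $\Pro^{\cA}(d=1)\ge1/2$ whenever $R\,S(\cA)^2\ge4\kappa(1+|\log\alpha|)$. Both bounds hold conditionally on any earlier observations.
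\end{lemma}

\begin{IEEEproof}
Given the past, $\xi_s$ lies in an interval of length one. Its conditional mean is $0$ if $k_s\notin\cA$ and at least $\sqrt{v_{k_s}/\kappa}$ otherwise. Since $\sum_kw_ky_l(k)^2\le1$, the Hoeffding--Azuma inequality \cite{Hoeffding} bounds by $e^{-2b^2}$ the probability that $U_l$ deviates from the sum of its conditional means by $b$ in a given direction. Under $\Pro_0$, the union bound gives $\sum_le^{-2r_l}\alpha^2\le\alpha$. Under $\Pro^{\cA}$, for the $l$ that attains $S(\cA)$, the sum of the conditional means is at least $\sqrt{Rr_l/\kappa}\,S(\cA)$. This is at least twice the threshold, so the signal is missed with probability at most $e^{-2}$.
\end{IEEEproof}

For symmetric classes, constant average power can be turned into uniformly high power.

\begin{lemma}\label{lem:sym}
Let (C2) hold and let $\cP$ be symmetric. Suppose that $w$ can be collected in $T_0$ time steps, and that some scan family gives $S(\cA)\ge s_0$ for at least a fraction $p$ of the sets in $\cP$. Then $\Tfix\le C\,T_0\lceil\kappa/s_0^2\rceil$, where $C$ depends only on $p,\alpha,\beta$.
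\end{lemma}

\begin{IEEEproof}
Run $B=\lceil2|\log\beta|/p\rceil$ scan tests of level $\alpha/B$, with $R=\lceil4\kappa(1+|\log(\alpha/B)|)/s_0^2\rceil$. Before each one, relabel the channels by an independent uniform element of the symmetry group. Decide $d=1$ if any of the tests does. For every $\cA\in\cP$, the relabeled set is uniform on $\cP$. By Lemma~\ref{lem:scan}, each round therefore detects it with conditional probability at least $p/2$. The error probabilities are at most $\alpha$ and $(1-p/2)^B\le\beta$.
\end{IEEEproof}

\subsection{Near Optimality}

Theorem~\ref{th:lower} and Lemma~\ref{lem:scan} immediately give the following result. It holds for every local prior and every form of sampling constraint.

\begin{theorem}\label{th:replay}
Let (C1) and (C2) hold, and let $\cA(\cdot)$ be $j$-local. Suppose that a test with at most $n$ observations satisfies \eqref{errors}. If
\[
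R\ge4\kappa(1+|\log\alpha|)\,q^2/\gamma_j^2,
\]
then there is a scan test, based on $R$ repetitions of one allocation of the given test, with level $\alpha$ and $\pi$-average power at least $\gamma_j/2$.
\end{theorem}

We now come to the main result.

\begin{theorem}\label{th:main}
Let (C1) and (C2) hold, let $\cP$ be symmetric and $(j,N)$-local, and let $\alpha,\beta\in(0,1/8]$. Put $v_*=\min\{1,v_1,\dots,v_K\}$. Then, for every $1\le c\le K$,
\[
\Tad\le\Tfix\le C\,\kappa\,\log^2\!\Big(\frac{\kappa KN}{v_*}\Big)\,\Tad ,
\]
where $C$ depends only on $j,\alpha,\beta$.
\end{theorem}

\begin{IEEEproof}
The first inequality holds by definition. Lemma~\ref{lem:sym}, applied with $w_k\equiv1$ and a scan over single channels, gives the crude bound $\Tfix\le C K\kappa\log(eK)/v_*$.

Choose a test in $\mathcal C_{\alpha,\beta}(\cP)$ for which either $\Exp_0[\tau]$ or $\max_{\cA}\Exp^{\cA}[\tau]$ is at most $2\Tad$. Truncate it at $T=\lceil16\Tad\rceil\le17\Tad$. If it has not stopped by then, decide $1$ in the first case and $0$ in the second. By Markov's inequality, the truncated test satisfies \eqref{errors}. It takes at most $n=cT$ observations, so the crude bound gives $q\le C\log(\kappa KN/v_*)$.

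The allocation in Theorem~\ref{th:lower} is produced by the truncated test, and so can be collected in $T$ steps. Lemma~\ref{lem:sym}, with $T_0=T$, $s_0=\gamma_j/q$ and $p=\gamma_j$, completes the proof.
\end{IEEEproof}

\subsection{Second Moment Bounds for Adaptive Tests}

The next corollary reduces lower bounds for adaptive tests to a calculation with fixed allocations.

\begin{corollary}\label{cor:second}
Let (C1) hold with all $v_k\le1$, and let $\cA(\cdot)$ be $j$-local. Let $\mathcal W$ be a set of allocations of total size at most $n$, and let $R=\lceil C_j\log^2(Nn)\rceil$ for a sufficiently large constant $C_j$. Suppose that for each $w\in\mathcal W$ there is a set $G\subset\cX$ with
\begin{equation}\label{second}
\pi(G^c)\le\frac{\gamma_j}4,\qquad
\sum_{x,x'\in G}\pi(x)\pi(x')\exp\Big\{R\sum_{k\in\cA(x)\cap\cA(x')}v_kw_k\Big\}\le100 .
\end{equation}
Then no adaptive test whose allocation always lies in $\mathcal W$ satisfies \eqref{errors}.
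\end{corollary}

\begin{IEEEproof}
By (C1), such a test could be run on Gaussian channels. Theorem~\ref{th:replay} would then give a non-adaptive test for these channels with level $\alpha=10^{-4}\gamma_j^2$ and average power at least $\gamma_j/2$. The sum in \eqref{second} is the second moment under $\Pro_0$ of the mixture likelihood ratio restricted to $G$. By the Cauchy--Schwarz inequality, the average power is at most $\gamma_j/4+\sqrt{100\alpha}<\gamma_j/2$, a contradiction.
\end{IEEEproof}

\section{Sharpness}\label{sec:sharp}

The exponent $2$ in Theorem~\ref{th:main} cannot be lowered. The reason is that a weak first look at many candidates, far too weak to detect the signal, can still enrich the leading candidates by a power of $\log K$.

\begin{theorem}\label{th:sharp}
Fix $\alpha,\beta\in(0,1/8]$. For arbitrarily large $K$, there are Gaussian channels with a common $v\ge1/K$, a budget $c$, and a symmetric $(2,N)$-local class with $N\le K$, such that
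\[
\Tad\le2\qquad\text{and}\qquad\Tfix\ge10^{-3}\Big(\frac{\log K}{\log\log K}\Big)^2 .
\]
\end{theorem}

\begin{IEEEproof}
Let $m\to\infty$ and put
\[
\ell=\lceil\log m\rceil,\quad h=\frac{25(\log\ell)^2}{\ell},\quad v=\frac h\ell,\quad D=m\ell^5,\quad
D_0=\big\lceil10\sqrt{D\ell/v}\,\big\rceil,\quad c=m^3\ell .
\]
There are $m^3$ groups of channels, each consisting of a \emph{head} of $\ell$ channels and a \emph{tail} of $D$ channels. Thus $\log K\sim4\ell$. A signal occupies any $m$ groups, and in each of them it affects the whole head and any $D_0$ channels of the tail. This class is symmetric. One permutation of the groups and one permutation of each tail generate it $2$-locally.

\emph{An adaptive test.} At time $1$, observe all heads. The standardized sum of a head has mean $\sqrt h$ in an occupied group and $0$ otherwise. Let $n_2=\lfloor c/D\rfloor=\lfloor m^2/\ell^4\rfloor$, and let $z$ be the point at which the standard normal tail equals $n_2/(2m^3)$. Select the groups whose sums exceed $z$. With probability tending to one, at most $n_2$ groups are selected; otherwise we stop with $d=0$. For large $m$ we have $z\ge\sqrt\ell$, so an occupied group is selected with probability at least
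\[
e^{z\sqrt h-h/2}\,\frac{n_2}{2m^3}\ge(1-o(1))\,\frac{\ell}{2m}.
\]
Hence some occupied group is selected with probability tending to one.

At time $2$, observe the tails of the selected groups. The standardized sum of an occupied tail has mean $D_0\sqrt{v/D}\ge10\sqrt\ell$. Decide $d=1$ if some sum exceeds $5\sqrt\ell$. Both error probabilities tend to zero.

\emph{Non-adaptive tests.} Consider an allocation collected in $T\le\ell/(2h)=\ell^2/(50\log^2\ell)$ steps, so that $s_k=vw_k\le1/2$. Let $f=D_0/D$, and call a group \emph{heavy} if $f^2\sum s_k>1$, the sum being over its tail. For large $m$ there are at most $f^2vcT\le3m^2/\ell$ heavy groups. The event $G$ that none of them is occupied therefore has prior probability at least $1-3/\ell$.

If $\mathcal S$ is a uniform subset of fixed size and density $\rho$, then any $i$ given points belong to it with probability at most $\rho^i$. Expanding the product shows that, for an independent copy $\mathcal S'$ and numbers $g_k\ge0$,
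\[
\Exp\prod_{k\in\mathcal S\cap\mathcal S'}(1+g_k)\le\prod_k(1+\rho^2g_k).
\]
We apply this to the second moment of the mixture likelihood ratio restricted to $G$, first within the tails. A non-heavy group occupied by both signals contributes a factor of at most $e^{\ell/2}\exp\{f^2\sum(e^{s_k}-1)\}\le e^{\ell/2+2}$. Applying the inequality again to the groups bounds the second moment by
\[
\big(1+m^{-4}e^{\ell/2+2}\big)^{m^3}=1+o(1).
\]
The first moment is $1-o(1)$. So the mixture approaches $\Pro_0$ in total variation, uniformly over these allocations, and the sum of the two error probabilities is at least $1-o(1)$. The same holds for random schedules, by averaging. Thus $\Tfix>\ell^2/(50\log^2\ell)$ for large $m$.
\end{IEEEproof}

\section{Example: An Arbitrary Pattern in a Two-Dimensional Array}\label{sec:example}

Let the channels form an $m\times m$ array, $m\ge2$, with a common value $v_k=v\le1$. Let $\cH$ be any nonempty set of entries, and let $\cP$ consist of its images under permutations of the rows and of the columns. We use three features of $\cH$:
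\begin{itemize}
\item its density $\delta=|\cH|/m^2$;
\item for each integer $a\ge1$, the number of rows, or of columns if that is larger, containing at least $a$ entries of $\cH$, denoted by $h(a)$;
\item its cores. For positive integers $a,b$, an \emph{$(a,b)$-core} is a nonempty subarray in which every row has at least $a$ entries of $\cH$ and every column has at least $b$.
\end{itemize}
Define
\[
\Gamma_1=c\delta^2,\qquad
\Gamma_2=\max_a\frac{a^2}{m^2}\min\Big\{m,\frac{c\,h(a)}m\Big\},\qquad
\Gamma_3=\max_{(a,b)\text{-cores}}\min\Big\{a,\,b,\,\frac{\sqrt{cab}}m\Big\}.
\]
Put $\Gamma=c\delta$ if $c\delta\le1$, and $\Gamma=\max\{1,\Gamma_1,\Gamma_2,\Gamma_3\}$ otherwise.

\begin{theorem}\label{th:array}
Let (C1) and (C2) hold, let $\alpha,\beta\in(0,1/8]$, and put $L=\log(2m/v)$. There is a constant $C$, depending only on $\kappa,\alpha,\beta$, such that for every $\cH$, $c$ and $v$,
\[
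\frac1{CL^4}\Big(1+\frac1{v\Gamma}\Big)\le\Tad\le\Tfix\le CL^4\Big(1+\frac1{v\Gamma}\Big).
\]
\end{theorem}

The proof is in the Appendix. The upper bound is attained by one of four non-adaptive tests: a scan of single entries, a global sum, a scan of rows or columns, or a scan of copies of parts of $\cH$. No adaptive rule improves on the best of these by more than logarithmic factors.

For a square block of side $\rho m$ with $c\rho^2>1$, the formula becomes
\[
\Gamma=\max\big\{\rho\sqrt c,\ \ \rho^2\min(m,c\rho),\ \ c\rho^4\big\}.
\]
At $c=m^2$ this agrees, up to logarithms, with the full-observation rate of \cite{BI}. A comparison with a single known signal would give only the time $1/(vc\rho^2)$, which can be smaller than $1/(v\Gamma)$ by a power of $m$.

\begin{remark}
The lower bound uses only the constraints $w_k\le T$ and $\sum_kw_k\le cT$, so it also holds for tests that adapt after every single observation. With $T=1$, it shows that $c$ adaptive queries to a random matrix, each entry being read at most once, cannot achieve \eqref{errors} unless $v\Gamma\ge1/(CL^4)$.
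\end{remark}

\section{Conclusion and Remarks}\label{sec:concl}

For symmetric classes of bounded locality, with $\kappa$ bounded and $N$ and $1/v_*$ polynomial in $K$, the largest possible gain from adaptive sampling and sequential stopping is $(\log K)^{2-o(1)}$. Optimal detection times can therefore be computed, up to logarithms, from fixed designs.

The result has several limits. The error probabilities are fixed; when they vanish with $K$ fixed, concentrating on a signal already found can bring a much larger gain \cite{Chernoff,CZ}. Conditions (C1) and (C2) are non-asymptotic and more restrictive than the stability conditions of \cite{FT}. The scan family may be exponentially large, so we make no claim of computational efficiency. For local priors without symmetry, we obtain only constant average power. We do not know whether a polylogarithmic bound holds for every class $\cP$. Locality enters only through Lemma~\ref{lem:selector}, so that is the step a general proof along these lines would have to replace.

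\appendix

\subsection{Proof of Lemma~\ref{lem:selector}}

The counting in Steps 2 and 3 follows the minimum fragment method of \cite{PP,BMM}. The bounded-degree random graph is what allows a uniform permutation to be extracted in Step 4.

Put $\eta=1/(4j)$, $M=500j^2$ and $\Delta=6M$. We consider only pairs $(u,u')$ whose two points lie in the same block, and we view sets of pairs as bipartite graphs. For such a set $F$, let $p(F)$ be the product, over its pairs, of the reciprocal of the block size. Since $b(b-1)\cdots(b-i+1)\ge(b/e)^i$, every pattern $\rho$ satisfies
\begin{equation}\label{spreadp}
\pi[\rho]\le e^{|\rho|}p(\rho),\qquad \mu[\rho]\le2(2e)^{|\rho|}p(\rho).
\end{equation}

Below, $x$ and $y$ range over the support of $\mu$. Give each pair $e'\in x$ the weight $\sum_{\lambda\ni e'}\omega_x(\lambda)$. These weights sum to at most $j$. Order the pairs of $x$ by decreasing weight, and let $x^i$ be the set of the first $i$. Call a graph $W$ \emph{good} if some $y$ satisfies $|y^l\setminus W|\le2\eta l$ for all $1\le l\le N$. In that case, by summation by parts, the pairs of $y\setminus W$ have total weight at most $2\eta j=1/2$. Hence
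\begin{equation}\label{half}
\sum_{\lambda\subset W}\omega_y(\lambda)\ge\tfrac12 .
\end{equation}

\emph{Step 1: A random graph.} Let $\Qro$ be the distribution on graphs of maximum degree at most $\Delta$ with $\Qro(W)$ proportional to $M^{|W|}p(W)$. Deleting a set $F$ of pairs shows that $\Qro(W\supset F)\le M^{|F|}p(F)$. Call a vertex \emph{full} if its degree is $\Delta$. Any $t$ given vertices on the same side are all full with probability at most $(M^\Delta/\Delta!)^t\le2^{-\Delta t}$.

Call a pair \emph{blocked} if it has a full endpoint. Call $(x,W)$ \emph{regular} if, for every $i$, at most $\eta i$ pairs of $x^i$ are blocked. If $(x,W)$ is not regular, then for some $t\ge1$ there are $t$ full vertices on one side among the endpoints of the first $\min(8jt,N)$ pairs of $x$. For fixed $x$, this has probability at most
\[
2\sum_{t\ge1}\binom{8jt}{t}2^{-\Delta t}\le2\sum_{t\ge1}(8ej\,2^{-\Delta})^t\le\tfrac12 .
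\]
Therefore
\begin{equation}\label{regular}
\sum_{(x,W)\text{ regular}}\mu(x)\,\Qro(W)\ge\tfrac1{16}.
\end{equation}

\emph{Step 2: Minimum fragments.} Fix a regular $(x,W)$. Consider triples $(y,i,\rho)$, where $0\le i\le N$ and $\rho$ is a set of unblocked pairs of $x\setminus W$. Call such a triple \emph{admissible} if
\begin{itemize}
\item[(a)] $|y^l\setminus(W\cup\rho)|\le\eta l$ for all $l\le i$;
\item[(b)] $|y^l\setminus W|\le2\eta l$ for all $i<l\le N$.
\end{itemize}
By regularity there is an admissible triple with $y=x$ and $i=N$. Choose one with the least $i$ and, subject to that, the least $t=|\rho|$. Then $\rho\subset y^i$. The graph $Z=W\cup\rho$ is good. It has maximum degree at most $\Delta$, because $\rho$ is a matching of unblocked pairs.

If $i=0$, then $t=0$. If $i\ge1$, then $(y,i-1,\rho)$ is not admissible, so $|y^i\setminus W|>2\eta i$. Together with (a), this gives $t>\eta i$, that is, $i<4jt$.

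We claim that, given $(Z,i,t)$, there are at most $\binom it$ possibilities for $\rho$. Fix one regular $(x,W)$ that leads to $(Z,i,t)$, with chosen triple $(y,i,\rho)$. Let $(\tilde x,\tilde W)$ be any other, with fragment $\tilde\rho$. Then $(y,i,\tilde\rho\cap y^i)$ is admissible for $(\tilde x,\tilde W)$. Indeed, (a) holds because $\tilde W\cup\tilde\rho=Z$, and (b) holds because, for $l>i$,
\[
|y^l\setminus\tilde W|\le|y^l\setminus Z|+t=|y^l\setminus W| .
\]
The minimality of $|\tilde\rho|$ now forces $\tilde\rho\subset y^i$, which proves the claim.

\emph{Step 3: Counting.} Given $Z$ and $\rho$, we have $W=Z\setminus\rho$ and $x\supset\rho$. By \eqref{spreadp},
\[
\Qro(Z\setminus\rho)\,\mu[\rho]\le2(2e/M)^t\,\Qro(Z).
\]
Also $\sum_{i<4jt}\binom it=\binom{4jt}{t+1}\le4j(4ej)^t$ for $t\ge1$. Hence \eqref{regular} gives
\[
\frac1{16}\le2\,\Qro(\text{good})\Big[1+4j\sum_{t\ge1}\Big(\frac{8e^2j}M\Big)^t\Big]\le4\,\Qro(\text{good}).
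\]
Thus $\Qro(\text{good})\ge1/64$.

\emph{Step 4: Extracting a permutation.} Draw $W\sim\Qro$ and mark its pairs independently with probability $1/(4\Delta)$. Keep the marked pairs that share no vertex with another marked pair. They form a pattern, which we extend uniformly at random to $x'\in\cX$. The construction is invariant under the action of $\cX$ on second coordinates, so $x'\sim\pi$.

A pattern $\lambda\subset W$ with $|\lambda|\le j$ is kept with probability at least
\[
\Big[\frac1{4\Delta}\Big(1-\frac1{4\Delta}\Big)^{2\Delta}\Big]^j\ge(8\Delta)^{-j}=256\gamma_j .
\]
Let $W$ be good, with $y$ as in \eqref{half}. Given $W$, the variable $\sum_{\lambda\subset x'}\omega_y(\lambda)$ lies in $[0,1]$ and has mean at least $128\gamma_j$. It is therefore at least $64\gamma_j$ with probability at least $64\gamma_j$. Together with Step 3, this proves the lemma. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{th:array}}

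We call rows and columns \emph{lines}. The permutation $x$ labels each line of the array by a line of $\cH$, so $\cP$ is symmetric and $(2,2m)$-local. We use Chernoff bounds for sampling without replacement \cite{Hoeffding}.

\emph{Upper bound.} We apply Lemma~\ref{lem:sym} with $w$ the indicator of a set $E$ of channels, and with each $y_l$ the normalized indicator of a subset $E_l\subset E$. Then
\[
S(\cA)^2=\max_l\frac{v\,|E_l\cap\cA|^2}{|E_l|\,r_l}.
\]
Let $\ell=\lceil C_0\log(2m)\rceil$, with $C_0$ large. In each case below, $E$ is chosen at random and the stated event has probability at least $1/2$. By averaging, some fixed $E$ works for at least half of $\cP$. Sample sizes are rounded up and capped at the number of channels or lines available.

\begin{enumerate}
\item If $\Gamma=\min(1,c\delta)$, take $\ell/\delta$ channels. One of them is affected, so scanning single channels gives $S^2\ge v/(C\ell)$.
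\item If $\Gamma=\Gamma_1>1$, take $\ell c$ channels. At least $\delta|E|/2$ of them are affected, so the single set $E$ gives $S^2\ge v\Gamma/4$.
\item If $\Gamma=\Gamma_2>1$, let $a$ attain the maximum, and suppose that $h(a)$ counts rows. Put $t=\min\{m,c\,h(a)/m\}$, so that $ta/m\ge1$. Take $\ell m/h(a)$ rows and $\ell t$ columns. In some sampled row, at least a fraction $a/(2m)$ of the sampled channels is affected. Scanning rows gives $S^2\ge v\Gamma/(C\ell)$.
\item If $\Gamma=\Gamma_3>1$ is attained by an $(a,b)$-core, take $\ell\Gamma m/a$ columns and $\ell\Gamma m/b$ rows. Every line of the core then has at least $\Gamma/2$ core entries in the sampled lines that cross it. Hence the $u\ge2$ sampled lines of the core span at least $\Gamma u/4$ affected channels. For each $u$ and each labeling of $u$ sampled lines, scan the set of channels whose two labels form an entry of $\cH$, if it is nonempty. There are at most $(2m^2)^u$ such labelings, so we may take $r_l=u\ell$. This gives $S^2\ge v\Gamma/(4\ell)$.
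\end{enumerate}
The set $E$ can be collected in $C\ell/\Gamma$ steps in the first case and in $C\ell^2$ steps in the others. Lemma~\ref{lem:sym} gives the upper bound.

\emph{Lower bound.} As in Theorem~\ref{th:main}, there is a test that satisfies \eqref{errors} and stops by time $T\le17\Tad$. By the upper bound, the number $R$ in Corollary~\ref{cor:second} is at most $CL^2$. Put $s=RvT$. For an allocation $w$ of this test, give channel $k$ the weight $s_k=Rvw_k$. Then $s_k\le s$ and $\sum_ks_k\le cs$. We show that \eqref{second} holds if
\begin{equation}\label{small}
s\,\Gamma\log^2(2m)\le\varepsilon
\end{equation}
for a small absolute constant $\varepsilon$. By the corollary, \eqref{small} must then be false. Together with $\Tad\ge1$, this gives the lower bound.

If $c\delta\le1$, let $G=\{x:\sum_{k\in\cA(x)}s_k\le1\}$. Markov's inequality gives $\pi(G^c)\le s\Gamma\le\varepsilon$, and the sum in \eqref{second} is at most $e$.

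Now let $c\delta>1$, so that $\Gamma\ge1$, and put $\theta=10^{-3}$. Let $s(u)$ be the total weight of line $u$, and let $f_u(x)$ be the fraction of its channels that are affected. This fraction depends only on the label of $u$. Let $G$ be the set of $x$ such that:
\begin{itemize}
\item[(G1)] $f_u(x)^2s(u)\le\theta$ for every line $u$;
\item[(G2)] for every set $U$ of lines, the affected channels with both lines in $U$ have total weight at most $\theta|U|$.
\end{itemize}

\emph{Probability of (G1).} For a line with $s(u)>0$, let $a$ be the least positive integer with $(a/m)^2s(u)>\theta$. Since $s(u)\le sm$, we have $(a/m)^2m>\theta/s>\Gamma$. The definition of $\Gamma_2$ then forces $(a/m)^2c\,h(a)/m\le\Gamma$. So this line violates (G1) with probability at most $h(a)/m\le\Gamma s(u)/(c\theta)$. The sum over all lines is at most $2s\Gamma/\theta\le2\varepsilon/\theta$.

\emph{Probability of (G2).} We charge the weight of each affected channel to one of its two lines. It suffices that no line is charged more than $\theta$. Assign row $u$ to level $t$, where $t\in\{1,2,4,\dots\}$ is least with $s(u)\le st$. Then $t<2m$. Channels in rows of level $1$ are charged to their rows, which gives each such row at most $s$.

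A level $t>1$ has at most $t'=\min(m,2c/t)$ rows. Put $a=\lceil2\Gamma m/t\rceil$ and $b=\lceil2\Gamma m/t'\rceil$. Each of $a$, $b$ and $\sqrt{cab}/m$ exceeds $\Gamma$, so $\cH$ has no $(a,b)$-core. Repeatedly remove a row with fewer than $a$ remaining entries or a column with fewer than $b$. This splits $\cH$ into $\cH_1$, with fewer than $a$ entries in each row, and $\cH_2$, with fewer than $b$ in each column. Charge an affected channel of level $t$ to its row if it corresponds to an entry of $\cH_1$, and to its column otherwise.

Given the label of a line, its charge from level $t$ is a sum of weights in $[0,s]$ sampled without replacement. The mean is at most $st(a-1)/m\le2s\Gamma$ for a row and $st'(b-1)/m\le2s\Gamma$ for a column. The charge therefore exceeds $s(4\Gamma+z)$ with probability at most $e^{-z}$. Take $z=C_1\log(2m)$ with $C_1$ large, and sum over lines and levels. Outside an event of probability $\gamma_2/8$, every line is charged at most $C_2\,s\Gamma\log^2(2m)\le C_2\varepsilon$. For small $\varepsilon$, we conclude that $\pi(G^c)\le\gamma_2/4$.

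\emph{The second moment.} Let $x,x'\sim\pi$ be independent, and put $Z=\sum_{k\in\cA(x)\cap\cA(x')}s_k$. For patterns $\sigma,\sigma'$ that label the same set $U$ of lines, let $r=|U|+1$ and
\[
\Phi(\sigma,\sigma')=m^{2|U|}\,\Exp\big[e^Z;\ x,x'\in G,\ x\supset\sigma,\ x'\supset\sigma'\big],\qquad
\Phi^*=\max_{\sigma,\sigma'}e^{-3r}\Phi(\sigma,\sigma').
\]
Take a maximizing pair and use $e^Z\le e^r+Ze^Z/r$. By the first bound in \eqref{spreadp}, the term $e^r$ contributes at most $1$ to $\Phi^*$. In the second term, split the factor $Z$ according to the position of channel $k$.
\begin{itemize}
\item Channels with both lines in $U$ contribute at most $\theta\Phi^*$, by (G2).
\item Suppose that exactly one line $u$ of channel $k$ is in $U$. Then $k\in\cA(x)\cap\cA(x')$ for at most $f_u(x)f_u(x')m^2$ pairs of labels of the other line, and each pair extends $(\sigma,\sigma')$ by one line. By (G1), $\sum_{u\in U}f_u(x)f_u(x')s(u)\le\theta|U|$. These channels contribute at most $e^3\theta\Phi^*$.
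\item If neither line is in $U$, there are at most $\delta^2m^4$ choices of labels, each extending $(\sigma,\sigma')$ by two lines. Since $\delta^2cs\le s\Gamma\le\theta$, these channels contribute at most $e^6\theta\Phi^*$.
\end{itemize}
Hence $\Phi^*\le1+\theta(1+e^3+e^6)\Phi^*$, which gives $\Phi^*\le2$. The sum in \eqref{second} equals $\Phi(\varnothing,\varnothing)\le2e^3<100$. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{FT} G.~Fellouris and A.~G. Tartakovsky, ``Multichannel sequential detection---Part I: Non-i.i.d.\ data,'' arXiv:1601.03379, 2016.

\bibitem{TLY} A.~G. Tartakovsky, X.~R. Li, and G.~Yaralov, ``Sequential detection of targets in multichannel systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, 2003.

\bibitem{Chernoff} H.~Chernoff, ``Sequential design of experiments,'' \emph{Ann. Math. Statist.}, vol.~30, 1959.

\bibitem{CZ} K.~Cohen and Q.~Zhao, ``Active hypothesis testing for anomaly detection,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.

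\bibitem{TF} A.~Tsopelakos and G.~Fellouris, ``Sequential anomaly detection under sampling constraints,'' arXiv:2111.09989.

\bibitem{ABDL} L.~Addario-Berry, N.~Broutin, L.~Devroye, and G.~Lugosi, ``On combinatorial testing problems,'' \emph{Ann. Statist.}, vol.~38, 2010.

\bibitem{BI} C.~Butucea and Yu.~I. Ingster, ``Detection of a sparse submatrix of a high-dimensional noisy matrix,'' \emph{Bernoulli}, vol.~19, 2013.

\bibitem{HCN} J.~Haupt, R.~M. Castro, and R.~Nowak, ``Distilled sensing: Adaptive sampling for sparse detection and estimation,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, pp.~6222--6235, 2011.

\bibitem{TC} E.~T\'anczos and R.~M. Castro, ``Adaptive sensing for estimation of structured sparse signals,'' arXiv:1311.7118.

\bibitem{Castro} R.~M. Castro, ``Adaptive sensing performance lower bounds for sparse signal detection and support estimation,'' \emph{Bernoulli}, vol.~20, pp.~2217--2246, 2014.

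\bibitem{AC} E.~Arias-Castro, ``Detecting a vector based on linear measurements,'' arXiv:1112.6235.

\bibitem{RS} M.~Z. R\'acz and B.~Schiffer, ``Finding a planted clique by adaptive probing,'' \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, vol.~17, 2020.

\bibitem{HMP} W.~Huleihel, A.~Mazumdar, and S.~Pal, ``Random subgraph detection using queries,'' arXiv:2110.00744.

\bibitem{H26} W.~Huleihel, ``Fundamental limits of query-based subgraph detection,'' arXiv:2607.17118, 2026.

\bibitem{GNS} A.~Gupta, V.~Nagarajan, and S.~Singla, ``Adaptivity gaps for stochastic probing: Submodular and XOS functions,'' in \emph{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2017.

\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park, ``Thresholds versus fractional expectation-thresholds,'' \emph{Ann. of Math.}, vol.~194, 2021.

\bibitem{PP} J.~Park and H.~T. Pham, ``On a conjecture of Talagrand on selector processes and a consequence on positive empirical processes,'' \emph{Ann. of Math.}, vol.~199, 2024.

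\bibitem{BMM} W.~Bednorz, R.~Martynek, and R.~Meller, ``The suprema of selector processes with the application to positive infinitely divisible processes,'' preprint, 2022.

\bibitem{Pham} H.~T. Pham, ``A sharp version of Talagrand's selector process conjecture, with applications to rounding fractional covers and Bernoulli Sudakov minoration,'' arXiv:2412.03540.

\bibitem{DRS} J.~Dong, A.~Roth, and W.~J. Su, ``Gaussian differential privacy,'' \emph{J. Roy. Statist. Soc. Ser. B}, vol.~84, 2022.

\bibitem{Hoeffding} W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, 1963.

\end{thebibliography}

\end{document}
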